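# Plane Wave Eigenfunctions of Analytic Difference Operators: The Direct Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when an asymptotically free second-order analytic difference operator has meromorphic eigenfunctions with plane wave asymptotics, a question raised by Ruijsenaars. Every such operator has reflectionless eigenfunctions once a phase correction is allowed, and integrable potentials need no correction. For formally self-adjoint operators we find explicit necessary and sufficient conditions on the potentials, which are already forced by plane wave asymptotics at three energies. We also prove Ruijsenaars' injectivity conjecture.

## 1 Introduction

In Refs. [1–3], Ruijsenaars studied analytic difference operators (AΔOs)

$$A=T_i+V_a(x)T_{-i}+V_b(x),\qquad (T_cf)(x)\equiv f(x-c),\tag{1.1}$$

whose potentials belong to the field $\mathcal M$ of meromorphic functions on $\mathbb C$ and obey

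$$V_a(x)\to1,\qquad V_b(x)\to0,\qquad |\mathrm{Re}\,x|\to\infty.\tag{1.2}$$

Put $z\equiv e^p$ and $E\equiv z+z^{-1}$. Ref. [1] opens by asking whether, for generic $p\in\mathbb C$, there is a function $W\in\mathcal M$ with

$$AW=EW,\tag{1.3}$$

$$W(x)\sim e^{ixp},\qquad \mathrm{Re}\,x\to\infty,\tag{1.4}$$

$$W(x)\sim ae^{ixp}+be^{-ixp},\qquad \mathrm{Re}\,x\to-\infty.\tag{1.5}$$

Here and below, limits for $\mathrm{Re}\,x\to\pm\infty$ are uniform for $\mathrm{Im}\,x$ in compact sets, as in Ref. [3]. We always assume $(a,b)\ne(0,0)$, and $W\sim F_1+F_2$ means $W-F_1-F_2=o(|F_1|+|F_2|)$. An eigenfunction with $b=0$ is called reflectionless.

The main result of Ref. [1] (Theorem 2.3 there) produces reflectionless eigenfunctions for an explicit family of soliton-type potentials, all of which approach their limits exponentially. The general question is left open. A further explicit family appears in Ref. [4]. Solutions with controlled asymptotics are also known for an exponential potential [5], for trigonometric polynomial coefficients [6], and for rational and elliptic coefficients [7]. Praagman's theorem [8] gives meromorphic solutions for arbitrary meromorphic coefficients, but no asymptotics. We know of no earlier result on (1.3)–(1.5) for general potentials.

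Our answer has three parts. To describe them, we set

$$\Pi\equiv\{p\in\mathbb C\mid \mathrm{Im}\,p\notin\pi\mathbb Z\}=\{p\in\mathbb C\mid z\notin\mathbb R\}.$$

First, assume only (1.2). For every $p\in\Pi$ there is a reflectionless eigenfunction, provided the plane waves are corrected by a phase integral of size $o(|x|)$. True plane waves occur exactly when the relevant phase integrals converge (Theorem 3.2).

Second, if $V_a-1$ and $V_b$ are integrable near both ends of the real axis, then (1.3)–(1.5) is solvable for every $p\notin i\pi\mathbb Z$ and every $(a,b)$ (Theorem 3.3). This class contains all of the potentials of Ref. [1].

Third, we make the criterion explicit. For $X$ sufficiently large, define

$$\beta(x)\equiv\log V_a(x-i/2),\qquad \langle f\rangle(x)\equiv\int_{|y|>X}\frac{f(y)\,dy}{2\cosh\pi(x-y)},\tag{1.6}$$

with the principal branch of the logarithm. Consider the following conditions, each imposed at both ends of the real axis:

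- **(C1)** $\langle V_b\rangle$ and $\langle\beta\rangle$ are square-integrable;
- **(C2)** the improper integral of $\beta$ converges;
- **(C3)** the improper integral of $V_b\,(1-\langle\beta\rangle)$ converges.

They do not depend on $X$, and they imply solvability of (1.3)–(1.5) for all $p\in\Pi$. Now let $A$ be formally self-adjoint, which means that $V_b(x)$ and $V_a(x-i/2)$ are real for real $x$. Then the conditions are also necessary: if one of them fails, the problem is solvable for at most four values of $E$ with $p\in\Pi$ (Theorem 4.4). Thus, *for formally self-adjoint AΔOs, Ruijsenaars' question has a positive answer if and only if (C1)–(C3) hold.* In particular, the answer is negative in general.

The closest precedent is the theorem of Damanik and Simon [9]. It characterizes Jost asymptotics for Jacobi matrices by square-summability and two convergence conditions, and it is related to the Levinson and Hartman–Wintner theories [10]. In those settings the equation propagates solutions in the direction in which the limit is taken. Here the shifts are perpendicular to that direction, so one cannot iterate the equation towards infinity. The criterion also differs: it involves smoothed potentials and a quadratic correction in (C3).

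The paper is organized as follows. In Section 2 we construct solutions near each end. The passage through a Riccati equation and a first-order equation is the one used by Buslaev and Fedotov [6], but we replace their continued fractions by a fixed point argument on a half-strip. In Section 3 we join the two ends, using vector bundles as in Ref. [8]. Section 4 contains the explicit criterion. In Section 5 we return to the family of Ref. [1] and prove the two conjectures stated in its Sections 3 and 4. Appendix A deals with first-order equations, and Appendix B with two integral estimates.

As in the original question, $p$ is fixed throughout Sections 2–4. We make no claims about regularity in $p$, the location of poles, or Hilbert space properties. For non-integrable potentials we do not treat the lines $\mathrm{Im}\,p\in\pi\mathbb Z$.

## 2 Eigenfunctions near infinity

We call a function holomorphic *near* $+\infty$ if for every $h>0$ it is holomorphic on some half-strip $\mathrm{Re}\,x>X_h$, $|\mathrm{Im}\,x|<h$. Let $\mathcal G$ be the algebra of such functions that tend to $0$ as $\mathrm{Re}\,x\to\infty$. Then $V_b$, $\alpha\equiv\log V_a$ and $\beta$ belong to $\mathcal G$.

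It suffices to study $+\infty$. Indeed, the map $f(x)\mapsto\overline{f(-\bar x)}$ commutes with all imaginary shifts and with $\langle\cdot\rangle$. It turns the problem at $-\infty$ into one of the same form at $+\infty$, with $p$ replaced by $\bar p$, and it preserves formal self-adjointness.

We use the half-strips

$$H\equiv\{\mathrm{Re}\,x>X,\ |\mathrm{Im}\,x|<\tfrac12\},\qquad H'\equiv\{\mathrm{Re}\,x>X,\ -\tfrac12<\mathrm{Im}\,x<\tfrac32\}.$$

By $\mathcal B(H)$ and $\mathcal B(H')$ we denote the Banach spaces of bounded holomorphic functions on them that tend uniformly to $0$, with the supremum norm. The operators $L_\kappa$ of Lemma A.1 solve $g(x)-\kappa g(x+i)=f(x)$, with bounds independent of $X$.

Setting $F(x-i)/F(x)=ze^{\phi(x)}$ turns the equation $AF=EF$ into the Riccati equation

$$ze^{\phi(x)}+z^{-1}V_a(x)e^{-\phi(x+i)}+V_b(x)=E.\tag{2.1}$$

With

$$\psi(x)\equiv\alpha(x)-\phi(x+i),\qquad \rho\equiv z(e^\phi-1-\phi)+z^{-1}(e^\psi-1-\psi),\tag{2.2}$$

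this reads

$$z\phi+z^{-1}\psi+V_b+\rho=0.\tag{2.3}$$

**Lemma 2.1.** *For $p\in\Pi$, equation (2.1) has a solution $\phi\in\mathcal G$. The difference of any two solutions in $\mathcal G$ decays exponentially.*

**Proof.** Since $z^{-2}\notin(0,\infty)$, Lemma A.1(a) applies. A fixed point in $\mathcal B(H')$ of

$$\phi\mapsto-z^{-1}L_{z^{-2}}\left(V_b+z^{-1}\alpha+\rho\right)\tag{2.4}$$

solves (2.3) on $H$. Suppose $\|V_b\|+\|\alpha\|\le\delta^2$ on $H$. On the ball $\|\phi\|\le\delta$, the function $\rho$ has norm $O(\delta^2)$, and it depends on $\phi$ with Lipschitz constant $O(\delta)$. Choosing first $\delta$ small and then $X$ large, we see that (2.4) is a contraction of this ball.

For the fixed point, put $u\equiv ze^\phi$. The relations

$$u(x)=E-V_b(x)-\frac{V_a(x)}{u(x+i)},\qquad u(x+i)=\frac{V_a(x)}{E-V_b(x)-u(x)}$$

continue $u$ to ever wider half-strips, and they preserve the limit $u\to z$. Hence $\phi\in\mathcal G$.

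Next, let $u_1,u_2$ arise from two solutions, and put $\Delta\equiv u_1-u_2$. Subtracting the two equations gives

$$\Delta(x+i)=z^2e^{f(x)}\Delta(x),\qquad f\in\mathcal G.$$

By Lemma A.2 there is a function $g=o(\mathrm{Re}\,x)$ with $g(x)-g(x+i)=f(x)$. Then $\Delta(x)e^{2ixp+g(x)}$ is holomorphic, $i$-periodic and of at most exponential growth. As a function of $e^{-2\pi x}$ it has at most a pole at the origin. So either $\Delta=0$, or

$$|\Delta(x)|=\exp\left[(2\pi k+2\,\mathrm{Im}\,p+o(1))\,\mathrm{Re}\,x\right]$$

for some $k\in\mathbb Z$. The number $2\pi k+2\,\mathrm{Im}\,p$ is non-zero, as $p\in\Pi$. Since $\Delta\to0$, it is negative. ∎

We denote such a solution near $\pm\infty$ by $\phi_\pm(x,p)$, and define the phases

$$\theta_\pm(x,p)\equiv i\int_{\pm X}^{\mathrm{Re}\,x}\phi_\pm(y,p)\,dy.\tag{2.5}$$

They are $o(|\mathrm{Re}\,x|)$. By Lemma 2.1, whether they converge does not depend on the solution chosen.

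**Lemma 2.2.** *For $p\in\Pi$, the equation $AF=EF$ has a holomorphic solution near $+\infty$ with*

$$F(x)\sim\exp\left(ixp+\theta_+(x,p)\right).\tag{2.6}$$

*It has a solution near $+\infty$ with $F\sim e^{ixp}$ if and only if $\theta_+(x,p)$ converges.*

**Proof.** By Cauchy's theorem, for $f\in\mathcal G$ and $y\in\mathbb R$,

$$\lim_{t\to\infty}\int_X^t\left[f(s+iy)-f(s)\right]ds\quad\text{exists}.\tag{2.7}$$

Lemma A.2 yields $g$ with $g(x)-g(x+i)=\phi_+(x+i)$. By (2.7), we have $g=\theta_++o(1)$ after adding a constant. Then $F\equiv e^{ixp+g}$ obeys $F(x-i)/F(x)=ze^{\phi_+(x)}$, so it solves $AF=EF$. If $\theta_+$ converges, a multiple of $F$ is asymptotic to $e^{ixp}$.

Conversely, let $F\sim e^{ixp}$ be a solution. Then $g\equiv\log(e^{-ixp}F)$ belongs to $\mathcal G$, and $\phi(x)\equiv g(x-i)-g(x)$ solves (2.1). Its integral converges by (2.7). ∎

For real $p$ we use a linear argument instead.

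**Lemma 2.3.** *Let $V_a-1$ and $V_b$ be integrable on a real half-line $(X,\infty)$, and let $p\notin i\pi\mathbb Z$. Then $AF=EF$ has a holomorphic solution near $+\infty$ with $F\sim e^{ixp}$.*

**Proof.** Let $f\in\mathcal B(H)$ be integrable on $(X,\infty)$. For $\kappa\notin(0,\infty)$ put $\tilde L_\kappa\equiv L_\kappa$. For $\kappa=e^{-i\nu}$ with $\nu\in i\mathbb R$, put

$$\tilde L_\kappa f\equiv L_\kappa f-ie^{\nu x}\int_X^\infty e^{-\nu y}f(y)\,dy.$$

In both cases $\tilde L_\kappa f$ solves (A.1) and belongs to $\mathcal B(H')$. Its norm is at most $C(\|f\|+\int_X^\infty|f|)$. Therefore the equations

$$g=\frac{\tilde L_1f-\tilde L_{z^{-2}}f}{z-z^{-1}},\qquad f=-z^{-1}(V_a-1)(1+T_{-i}g)-V_b(1+g)$$

define a contraction for $g\in\mathcal B(H')$ when $X$ is large.

For the fixed point, write $g_1\equiv\tilde L_1f$ and $g_2\equiv\tilde L_{z^{-2}}f$. By (A.1), the formula

$$g(x-i)=\frac{g_1(x)-z^{-2}g_2(x)}{z-z^{-1}},\qquad x\in H',$$

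continues $g$ to $H'-i$. Using (A.1) again, we obtain

$$zg(x-i)+z^{-1}g(x+i)-Eg(x)=f(x),\qquad x\in H.$$

This says that $F\equiv e^{ixp}(1+g)$ solves $AF=EF$ on $H$. The equation continues $F$ to wider half-strips and preserves $F\sim e^{ixp}$. ∎

## 3 Reflectionless eigenfunctions for general potentials

We now join solutions given near the two ends.

**Lemma 3.1.** *Let $F_1^\pm,F_2^\pm$ be holomorphic solutions of $AF=EF$ near $\pm\infty$. Assume that their Casorati determinants*

$$F_1^\pm(x-i)F_2^\pm(x)-F_1^\pm(x)F_2^\pm(x-i)$$

*have no zeros near $\pm\infty$. Given $m\in\mathbb N$ and constants $c_1^\pm,c_2^\pm$, there is a solution $W\in\mathcal M$ such that, near $\pm\infty$,*

$$W=\sum_{j=1}^2\left(c_j^\pm+O\left(e^{-2\pi m|\mathrm{Re}\,x|}\right)\right)F_j^\pm.\tag{3.1}$$

**Proof.** For $Y(x)\equiv(F(x-i),F(x))^t$, the equation becomes

$$Y(x)=M(x)Y(x+i),\qquad M\equiv\begin{pmatrix}E-V_b&-V_a\\1&0\end{pmatrix}.\tag{3.2}$$

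By (1.2), a horizontal strip of finite width contains only finitely many poles of $M$ and $M^{-1}$. Choose a strip $|\mathrm{Im}\,x-y_0|<\epsilon<1/2$ containing none. Take the trivial rank-two bundle over $y_0-\epsilon<\mathrm{Im}\,x<y_0+1+\epsilon$, and identify $(x+i,\xi)$ with $(x,M(x)\xi)$ for $x$ in the thin strip.

This defines a holomorphic vector bundle over $\mathbb C/i\mathbb Z$, which we view as $\mathbb C^*$ via $q=e^{-2\pi x}$. Each of its meromorphic sections extends, through (3.2), to a meromorphic solution on $\mathbb C$.

The pairs $F^+_j$ and $F^-_j$ give frames over punctured neighborhoods of $q=0$ and $q=\infty$. We extend the bundle to the Riemann sphere by declaring these frames holomorphic at the two punctures. By the Birkhoff–Grothendieck theorem [11], every holomorphic vector bundle on the sphere is a direct sum of line bundles $\mathcal O(k)$. Hence our bundle has two meromorphic sections that form a holomorphic frame away from $q=1$.

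Rational functions of $q$ can have arbitrarily prescribed Taylor polynomials at $0$ and $\infty$. Using them as coefficients, we obtain a meromorphic section whose coordinates in the frames $F_j^\pm$ are $c_j^++O(q^m)$ and $c_j^-+O(q^{-m})$. The corresponding solution satisfies (3.1). ∎

**Theorem 3.2.** *Assume (1.2), and let $p\in\Pi$.*

*(a) For every $(a,b)$ there is a solution $W\in\mathcal M$ of (1.3) with*

$$W(x)\sim e^{ixp+\theta_+(x,p)},\qquad\mathrm{Re}\,x\to\infty,$$

$$W(x)\sim ae^{ixp+\theta_-(x,p)}+be^{-ixp+\theta_-(x,-p)},\qquad\mathrm{Re}\,x\to-\infty.$$

*(b) The problem (1.3)–(1.5) is solvable for some $(a,b)$ if and only if $\theta_+(x,p)$ and at least one of $\theta_-(x,\pm p)$ converge.*

*(c) It is solvable with $b=0$ if and only if $\theta_+(x,p)$ and $\theta_-(x,p)$ converge.*

**Proof.** Let $F_1^\pm$ and $F_2^\pm$ be the solutions of Lemma 2.2 for $p$ and $-p$, resp. Their Casorati determinants equal $F_1^\pm F_2^\pm(z-z^{-1}+o(1))$, so Lemma 3.1 applies. The quotients $F_1^\pm/F_2^\pm$ and their inverses grow at most exponentially. Taking $m$ large, $c^+=(1,0)$ and $c^-=(a,b)$, we obtain (a).

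Sufficiency in (b) and (c) follows from (a), with one of $a,b$ equal to zero. For necessity, note that $\mathrm{Im}\,p\neq0$. Thus one of the two terms in (1.5) dominates, and $W$ is asymptotic to a non-zero multiple of $e^{ixp}$ or $e^{-ixp}$ at $-\infty$. Now apply Lemma 2.2 at both ends. ∎

The proof of (a), with Lemma 2.3 in place of Lemma 2.2, also gives the following result.

**Theorem 3.3.** *Assume (1.2), and let $V_a-1$ and $V_b$ be integrable near both ends of the real axis. Then (1.3)–(1.5) has a solution $W\in\mathcal M$ for every $p\notin i\pi\mathbb Z$ and every $(a,b)$, in particular for $b=0$.*

Ruijsenaars observed that periodic multipliers can change $a$ at will [3]. Theorem 3.3 shows that, within this class, the existence of eigenfunctions with $b=0$ does not restrict the potentials at all.

## 4 The plane wave criterion

It remains to decide when the phases converge. We work at $+\infty$ and write $\phi$ for $\phi_+$. The notation $f\simeq g$ means that the improper integral of $f-g$ along the real axis converges at $+\infty$. We also put

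$$J[f](t)\equiv\int_X^t|f(s)|^2ds,\qquad f^*(x)\equiv\overline{f(\bar x)}.$$

All $O$- and $o$-terms involving $J$ refer to $t\to\infty$.

Introduce $S\equiv T_{i/2}+T_{-i/2}$, and let $\mathbf S(f_1,f_2)\equiv(Sf_2,Sf_1)$ on $\mathcal G^2$. A dot denotes the bilinear scalar product. Applying (2.7) to products, we get

$$f\,Sg\simeq g\,Sf,\qquad f\cdot\mathbf Sg\simeq g\cdot\mathbf Sf,\tag{4.1}$$

for scalars and vectors, resp. By Lemma A.2, the vectors

$$v\equiv(V_b,\beta),\qquad w_0\equiv-(\langle\beta\rangle,\langle V_b\rangle)$$

belong to $\mathcal G^2$ and satisfy

$$-\mathbf Sw_0=v.\tag{4.2}$$

Condition (C1) at $+\infty$ says that $J_0\equiv J[w_0]$ is bounded.

Our first step is to isolate the quadratic part of the phase. For $w\in\mathcal G^2$ and real $s$ we set

$$\hat w(s)\equiv|w(s)|+|w(s+i/2)|+|w(s-i/2)|.$$

**Lemma 4.1.** *For $p\in\Pi$ there is a vector $w\in\mathcal G^2$ such that*

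$$(E-\mathbf S)w=v+(\rho,0),\qquad\rho=O(\hat w^2),\tag{4.3}$$

$$(z-z^{-1})\phi+z^{-1}\beta+V_b+\tfrac12\,v\cdot w\simeq O(\hat w^3).\tag{4.4}$$

*Moreover, for every $\epsilon>0$,*

$$\int_X^t\hat w^3\le\epsilon J[w]+O(1),\tag{4.5}$$

*and there is a constant $C$ with*

$$J[w]\le CJ_0+O(1),\qquad J_0\le CJ[w]+O(1).\tag{4.6}$$

**Proof.** Since $z^2\notin(0,\infty)$, Lemma A.2 provides $Q\in\mathcal G$ with

$$zQ(x+i/2)-z^{-1}Q(x-i/2)=\psi(x)-\phi(x).$$

Hence there is a function $P\in\mathcal G$ such that

$$\phi(x)=-P(x)+z^{-1}Q(x-i/2),\qquad\psi(x)=-P(x)+zQ(x+i/2).\tag{4.7}$$

Put $w\equiv(P,Q)$. Then (2.3) becomes $EP-SQ=V_b+\rho$. Likewise, the relation $\beta(x)=\psi(x-i/2)+\phi(x+i/2)$ becomes $EQ-SP=\beta$. As $\phi$ and $\psi$ are $O(\hat w)$, this proves (4.3).

Next, we have $\psi\simeq\beta-\phi$, so (2.3) gives

$$(z-z^{-1})\phi+z^{-1}\beta+V_b+\rho\simeq0.$$

Here $\rho=\frac12(z\phi^2+z^{-1}\psi^2)+O(\hat w^3)$. From (4.7), (2.7) and (4.1) we obtain

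$$z\phi^2+z^{-1}\psi^2\simeq E(P^2+Q^2)-2P\,SQ\simeq w\cdot(E-\mathbf S)w=v\cdot w+\rho P.$$

This yields (4.4). The estimate (4.5) follows from Lemma B.1.

Finally, (4.2) and (4.3) entail

$$(E-\mathbf S)(w-w_0)=-Ew_0+(\rho,0),\qquad-\mathbf S(w-w_0)=-Ew+(\rho,0).$$

Since $z\notin\mathbb R$, we may apply Lemma B.2 to both equations. By (4.5) we have $J[\rho]\le\epsilon J[w]+O(1)$ for every $\epsilon>0$, so (4.6) follows. ∎

**Lemma 4.2.** *If $J_0$ is bounded, then for all $p\in\Pi$,*

$$(z-z^{-1})\phi\simeq-z^{-1}\beta-V_b\,(1-\langle\beta\rangle).\tag{4.8}$$

**Proof.** By (4.5) and (4.6), the function $\hat w^3$ is integrable, and $w$, $w_0$ and $\rho$ are square-integrable. Using (4.1)–(4.3), we find

$$v\cdot w\simeq-w_0\cdot\mathbf Sw=w_0\cdot\left(v+(\rho,0)-Ew\right)\simeq w_0\cdot v.$$

Also, $w_0\cdot v=-V_b\langle\beta\rangle-\beta\langle V_b\rangle\simeq-2V_b\langle\beta\rangle$, by (4.1). Substituting in (4.4) gives (4.8). ∎

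So far we have not used self-adjointness. It enters in the next lemma. The idea is that convergent phases force the vectors $w$ to have, asymptotically, the Gram matrix of geometric sequences. This is incompatible with the lower bound on $\mathbf S$.

**Lemma 4.3.** *Let $v$ be real on the real axis. Suppose the integral of $\phi$ converges for three non-real values $z_1,z_2,z_3$ of $z$, with $z_j\ne z_k,\bar z_k$ for $j\neq k$. Then $J_0$ is bounded.*

**Proof.** Assume $J_0\to\infty$. Let $E_j,w_j,\rho_j$ correspond to $z_j$. By Lemma 4.1, $J[w_j]$ is comparable to $J_0$, while $\int_X^t\hat w_j^3$ and $J[\rho_j]$ are $o(J_0)$. Introduce

$$I(t)\equiv\int_X^t\beta,\qquad I_b(t)\equiv\int_X^tV_b,\qquad G_{jk}(t)\equiv\int_X^tw_j\cdot w_k^*.$$

The functions $I$ and $I_b$ are real. Our hypothesis and (4.4) give

$$\int_X^tv\cdot w_j=-2z_j^{-1}I-2I_b+o(J_0).\tag{4.9}$$

On the other hand, $v=v^*$. Expressing $v$ once through (4.3) for $w_j$ and once through its conjugate for $w_k^*$, and using (4.1), we get

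$$\int_X^t(v\cdot w_k^*-v\cdot w_j)=(E_j-\bar E_k)G_{jk}+o(J_0).$$

We compare this with (4.9) and its conjugate. Since

$$E_j-\bar E_k=(z_j^{-1}-\bar z_k^{-1})(1-z_j\bar z_k),$$

and the first factor is non-zero for all $j,k$, we conclude

$$(1-z_j\bar z_k)G_{jk}=2I+o(J_0).$$

Choose a sequence $t\to\infty$ along which all quotients $G_{jk}/J_0$ converge, with limits $g_{jk}$. Then $g_{jj}>0$, and there is a real number $\gamma$ such that

$$(1-z_j\bar z_k)g_{jk}=\gamma,\qquad j,k=1,2,3.\tag{4.10}$$

Now pick $(c_1,c_2,c_3)\ne0$ with $\sum c_j=\sum c_jz_j^{-1}=0$. By (4.3),

$$\mathbf S\sum_jc_jw_j=\sum_jc_jE_jw_j-\Big(\sum_jc_j\rho_j,\,0\Big).$$

Applying Lemma B.2 with $E=0$, dividing by $J_0$ and passing to the limit, we obtain

$$\Theta\equiv\sum_{j,k}c_j\bar c_k\,(E_j\bar E_k-4)\,g_{jk}\ge0.\tag{4.11}$$

We show that (4.10) entails $\Theta<0$.

If $\gamma=0$, then $|z_j|=1$ for all $j$, and $g_{jk}=0$ for $j\ne k$. Since $E_j\in(-2,2)$, we get $\Theta<0$.

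If $\gamma>0$, then all $|z_j|<1$, and we let $\Lambda\equiv\{n\in\mathbb Z\mid n\ge0\}$. If $\gamma<0$, then all $|z_j|>1$, and we let $\Lambda\equiv\{n\in\mathbb Z\mid n\le-1\}$. In both cases

$$g_{jk}=|\gamma|\sum_{n\in\Lambda}(z_j\bar z_k)^n.$$

Put $y_n\equiv\sum_jc_jz_j^n$, so that $y_0=y_{-1}=0$. Then the parallelogram identity gives

$$\Theta=|\gamma|\sum_{n\in\Lambda}\left(|y_{n+1}+y_{n-1}|^2-4|y_n|^2\right)=-|\gamma|\sum_{n\in\Lambda}|y_{n+1}-y_{n-1}|^2.$$

As the $z_j$ are distinct, no three consecutive $y_n$ vanish. Hence $y_1$ and $y_{-2}$ are non-zero, and $\Theta<0$. This contradicts (4.11). ∎

**Theorem 4.4.** *Assume (1.2).*

*(a) If (C1)–(C3) hold, then (1.3)–(1.5) has a solution $W\in\mathcal M$ for every $p\in\Pi$ and every $(a,b)$.*

*(b) Let $A$ be formally self-adjoint. Suppose (1.3)–(1.5) is solvable for three momenta $p_1,p_2,p_3\in\Pi$, each with some $(a,b)$, and that their energies satisfy $E_j\ne E_k,\bar E_k$ for $j\ne k$. Then (C1)–(C3) hold.*

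**Proof.** Under (C1)–(C3), all phases converge by Lemma 4.2. So (a) follows from Theorem 3.2(a).

For (b), consider either end. By Theorem 3.2(b), the phase at that end converges for three values $z_j\in\{e^{p_j},e^{-p_j}\}$. These satisfy the hypothesis of Lemma 4.3, so (C1) holds. Applying (4.8) for two distinct values of $z$, we obtain (C2) and (C3). ∎

When $V_b$ and $\beta$ are themselves square-integrable near the ends, (C1) holds and $V_b\langle\beta\rangle$ is integrable. The criterion then reduces to convergence of the integrals of $\beta$ and $V_b$.

We conclude this section with three examples, all with $V_a=1$.

1. For $V_b(x)=x/(1+x^2)$, condition (C1) holds but the integral of $V_b$ diverges. By (4.8), the problem (1.3)–(1.5) has no solution for any $p\in\Pi$.

2. For $\sigma>0$, let
$$f_\sigma(x)\equiv\frac{\Gamma(1+ix)\Gamma(1-ix)}{\Gamma(1+\sigma/2+ix)\Gamma(1+\sigma/2-ix)}.$$
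By Stirling's formula, $f_\sigma(x)=(\pm x)^{-\sigma}(1+O(1/x))$ near $\pm\infty$. For $V_b=f_\sigma$, the conditions hold exactly when $\sigma>1$. For $V_b=f_\sigma(x)\sin x$, we have
$$\langle V_b\rangle(x)=\frac{|x|^{-\sigma}\sin x}{2\cosh(1/2)}+O(|x|^{-\sigma-1}),$$
so they hold exactly when $\sigma>1/2$.

3. The smoothing in (C1) cannot be omitted. Take
$$V_b(x)=\sum_{n\ge3}n^{-1/2}e^{-(x-n^2)^2}\sin\left(\xi_n(x-n^2)\right),\qquad\xi_n\equiv2\log\log n.$$
This entire function obeys (1.2) and has a convergent integral, but it is not square-integrable. Convolution with $1/(2\cosh\pi x)$ is the Fourier multiplier $1/(2\cosh(\xi/2))$. So the $n$th smoothed term has squared norm $O(1/(n\log^2n))$. The cross terms are summable, since the smoothed terms decay exponentially away from the points $n^2$. Hence (C1)–(C3) hold.

## 5 The injectivity problem

In view of Theorem 3.3, what distinguishes the AΔOs of Ref. [1] is the rational dependence of their wave functions on $z$. We now use this feature to show that the operator determines its spectral data.

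The data $(r,\mu)$ consist of numbers $r_1,\dots,r_N$ with $0<|\mathrm{Im}\,r_n|<\pi$ and $e^{r_m}\ne e^{\pm r_n}$ for $m\ne n$, and of $i$-periodic functions $\mu_n\in\mathcal M$ with a non-zero limit for $|\mathrm{Re}\,x|\to\infty$. Put $d_n\equiv\mu_ne^{-2ir_nx}$ for $\mathrm{Im}\,r_n>0$, and $d_n\equiv\mu_ne^{-2i(r_n+i\pi)x}$ otherwise. The system

$$d_mR_m+\sum_{n=1}^N\frac{R_n}{e^{r_m}-e^{-r_n}}=1,\qquad m=1,\dots,N,\tag{5.1}$$

determines $R_1,\dots,R_N\in\mathcal M$, and hence a monic polynomial in $\mathcal M[z]$,

$$U(x,z)\equiv\prod_{n=1}^N(z-e^{-r_n})\cdot\Big(1-\sum_{n=1}^N\frac{R_n(x)}{z-e^{-r_n}}\Big).$$

The AΔO $A(r,\mu)$ is the unique operator (1.1) with eigenfunctions $e^{ixp}U(x,e^p)$ and eigenvalues $E$. We need three results from Ref. [1].

(i) No $R_n$ vanishes identically, and $R_n\to0$ for $\mathrm{Re}\,x\to\infty$ (Lemma 2.1 there).

(ii) There is a non-zero function $\lambda\in\mathcal M$ such that (Theorem B.1 there)
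$$zU(x-i,z)U(x,z^{-1})-z^{-1}U(x,z)U(x-i,z^{-1})=(z-z^{-1})\lambda(x)\prod_{n=1}^N(z-e^{-r_n})(z^{-1}-e^{-r_n}).$$

(iii) If $A(r,\mu)=A(\tilde r,\tilde\mu)$, then $\tilde r$ is a permutation of $r$, and $\tilde U(x,z)/U(x,z)$ is $i$-periodic in $x$ (Lemma 4.2 there).

Let $(r^*,\mu^*)$ be obtained by replacing $r_n$ by $r_n-i\pi\,\mathrm{sgn}(\mathrm{Im}\,r_n)$ and $\mu_n$ by $-\mu_n$. Both parts of the next theorem are conjectured in Ref. [1], where the first is proved under the extra assumption $e^{r_m}\ne-e^{r_n}$.

**Theorem 5.1.** *The AΔO $A(r,\mu)$ determines $(r,\mu)$ up to a permutation. Moreover, its potential $V_b$ vanishes identically if and only if $(r^*,\mu^*)$ is a permutation of $(r,\mu)$.*

**Proof.** We claim that $U(x,z)$ and $U(x-i,z)$ are coprime in $\mathcal M[z]$. Multiplying (ii) by $z^{N+1}$, we see that any common factor divides

$$(z^2-1)\prod_{n=1}^N(z-e^{-r_n})(z-e^{r_n}).$$

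Now $U(x,e^{-r_m})$ is a non-zero multiple of $R_m$. By (5.1), $U(x,e^{r_m})$ is a non-zero multiple of $d_mR_m$. Finally, $U(x,\pm1)$ tends to $\prod_n(\pm1-e^{-r_n})\ne0$ for $\mathrm{Re}\,x\to\infty$. By (i), none of these functions vanishes identically, which proves the claim.

If $A(r,\mu)=A(\tilde r,\tilde\mu)$, then (iii) allows us to assume $\tilde r=r$, and it gives

$$\tilde U(x,z)U(x-i,z)=U(x,z)\tilde U(x-i,z).$$

By coprimality, $U$ divides $\tilde U$. Both are monic of degree $N$, so they are equal. Therefore $\tilde R_n=R_n$, and (5.1) yields $\tilde\mu=\mu$.

By Theorem 3.2 of Ref. [1], passing to $(r^*,\mu^*)$ preserves $V_a$ and changes the sign of $V_b$. Thus $V_b=0$ is equivalent to $A(r^*,\mu^*)=A(r,\mu)$, and the second assertion follows from the first. ∎

## Appendix A. First-order equations on a half-strip

We solve

$$g(x)-\kappa g(x+i)=f(x),\qquad\kappa\in\mathbb C^*,\tag{A.1}$$

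by a Cauchy-type integral of a standard kind. To remove its logarithmic singularity at the end of the contour, we average over contours.

**Lemma A.1.** *There is a linear map $L_\kappa$ from $\mathcal B(H)$ to the holomorphic functions on $H'$, such that $g=L_\kappa f$ solves (A.1) on $H$. It has the following properties, with $C$ depending only on $\kappa$.*

*(a) If $\kappa\notin(0,\infty)$, then $g\in\mathcal B(H')$ and $\|g\|\le C\|f\|$.*

*(b) If $\kappa=e^{-i\nu}$ with $\nu\in i\mathbb R$, then*

$$g(x)-ie^{\nu x}\int_X^{\mathrm{Re}\,x}e^{-\nu y}f(y)\,dy$$

*is bounded by $C\|f\|$ on $H'$ and tends uniformly to $0$.*

**Proof.** Write $\kappa=e^{-i\sigma}$ with $0<\mathrm{Re}\,\sigma\le2\pi$, and define

$$K(x)\equiv\frac{ie^{\sigma x}}{e^{2\pi x}-1},\qquad I_\eta(x)\equiv\int_{X+i\eta}^{\infty+i\eta}K(x-y)f(y)\,dy,\qquad|\eta|<\tfrac12.$$

We have $K(x+i)=\kappa^{-1}K(x)$, and $K$ has residue $i/2\pi$ at $0$. By the Plemelj formula, $I_\eta$ continues from the strip $\eta<\mathrm{Im}\,x<\eta+1$ to a holomorphic function $g_\eta$ on $H'$. It is given by

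$$g_\eta(x)=\begin{cases}I_\eta(x)+f(x),&\mathrm{Im}\,x<\eta,\\ I_\eta(x)-\kappa^{-1}f(x-i),&\mathrm{Im}\,x>\eta+1.\end{cases}$$

From this one reads off that $g_\eta$ solves (A.1).

Put $g\equiv\int_{-1/2}^{1/2}g_\eta\,d\eta$. Since $K$ is locally integrable in the plane, $\int|g_\eta(x)|\,d\eta$ is locally bounded in $x$. By the theorems of Fubini and Morera, $g$ is holomorphic. Clearly it solves (A.1).

In case (a) we have $\mathrm{Re}\,\sigma<2\pi$. Then

$$\int_{-1/2}^{1/2}|K(x-s-i\eta)|\,d\eta\le\ell(\mathrm{Re}\,x-s),\qquad x\in H',$$

where $\ell$ has a logarithmic singularity at $0$ and decays exponentially in both directions. Setting $f^\sharp(s)\equiv\sup_{|\eta|<1/2}|f(s+i\eta)|$, we get

$$|g(x)|\le Cf^\sharp(\mathrm{Re}\,x)+\int_X^\infty\ell(\mathrm{Re}\,x-s)f^\sharp(s)\,ds.$$

As $\ell\in L^1(\mathbb R)$, this proves (a).

In case (b) we have $\sigma=\nu+2\pi$. The same estimate applies to the kernel obtained from $K(x)$ by subtracting $ie^{\nu x}$ for $\mathrm{Re}\,x>0$. The subtracted part contributes $ie^{\nu x}$ times the $\eta$-average of

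$$\int_{X+i\eta}^{t+i\eta}e^{-\nu y}f(y)\,dy=\left(\int_X^t+\int_t^{t+i\eta}\right)e^{-\nu y}f(y)\,dy+c_\eta,\qquad t\equiv\mathrm{Re}\,x.$$

By Cauchy's theorem, $c_\eta$ does not depend on $t$. The vertical integral is $O(f^\sharp(t))$, and $e^{\nu x}$ is bounded on $H'$. Finally, $e^{\nu x}$ solves the homogeneous equation, so we may subtract $ie^{\nu x}\int c_\eta\,d\eta$ from $g$. This proves (b). ∎

**Lemma A.2.** *Let $f\in\mathcal G$. For $\kappa\notin(0,\infty)$, equation (A.1) has a solution in $\mathcal G$. For $\kappa=1$, it has a holomorphic solution near $+\infty$ with*

$$g(x)=i\int_X^{\mathrm{Re}\,x}f(y)\,dy+o(1).$$

*Furthermore, $\langle f\rangle$ extends to an element of $\mathcal G$ with $S\langle f\rangle=f$.*

**Proof.** Equation (A.1) continues $L_\kappa f$ to wider half-strips and preserves the stated asymptotics. This proves the first two assertions.

For $\kappa=-1$ we have $K(x+i/2)=1/(2\cosh\pi x)$. Hence $g_0(x+i/2)$ is the contribution of $y>X$ to (1.6). The difference $g_\eta-g_0$ is an integral over the segment from $X+i\eta$ to $X$, so it is $O(e^{-\pi\mathrm{Re}\,x})$, uniformly in $\eta$. Therefore $g_0$ tends to $0$ along with $L_{-1}f$, and it extends to a solution of (A.1) in $\mathcal G$. When $f$ is also given near $-\infty$, the contribution of $y<-X$ is $O(e^{-\pi\mathrm{Re}\,x})$ and is annihilated by $S$. ∎

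## Appendix B. Two integral estimates

The first estimate controls cubic terms on shifted lines by quadratic terms on the real axis. It requires no rate of decay.

**Lemma B.1.** *For $f\in\mathcal G$, $y\in\{0,\pm1/2\}$ and $\epsilon>0$, one has*

$$\int_X^t|f(s+iy)|^3ds\le\epsilon J[f](t)+O(1).$$

**Proof.** For $y=0$ this follows from $f\to0$. For $y=\pm1/2$, consider the half-disc with diameter $[s-R,s+R]$ that contains $s+iy$. Fix $R$ so large that the diameter has harmonic measure $\tau>2/3$, as seen from $s+iy$. The density of this measure is bounded by the Poisson kernel of the half-plane, hence by $2/\pi<\tau$.

For large $s$ we have $|f|\le1$ on the half-disc. Subharmonicity of $\log|f|$ and Jensen's inequality then give

$$|f(s+iy)|\le\left(\int_{s-R}^{s+R}|f|^2\right)^{\tau/2}.$$

Since $3\tau/2>1$ and $f\to0$, it follows that

$$|f(s+iy)|^3=o(1)\int_{s-R}^{s+R}|f|^2.$$

Integrating over $s$ and using $J[f](t+R)=J[f](t)+O(1)$, we obtain the lemma. ∎

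**Lemma B.2.** *Let $E$ have distance $d>0$ to $(-\infty,-2]\cup[2,\infty)$. For $f\in\mathcal G^2$, one has*

$$d^2J[f]\le J[(E-\mathbf S)f]+O(1).$$

**Proof.** Passing to the sum and difference of the components, we reduce to scalar $f$ and the operators $\pm E-S$. It suffices to treat $E-S$. Put $h\equiv(E-S)f$. From (2.7) we obtain

$$f^*(S-2)f\simeq|f(s+i/4)-f(s-i/4)|^2.$$

Therefore

$$\int_X^tf^*h=(E-2)J[f]-D(t)+O(1),\qquad D(t)\ge0.$$

Since $|(E-2)J[f]-D|\ge d\,J[f]$, the Schwarz inequality gives

$$d\,J[f]\le\left(J[f]\,J[h]\right)^{1/2}+O(1)\le\frac d2J[f]+\frac1{2d}J[h]+O(1).$$

This is the asserted bound. ∎
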